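\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\LL}{\mathbf L^2}
\newcommand{\ti}{\tilde}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lat}{\Delta_{\rm lat}}

\title{A Short Proof of the Convergence to Equilibrium\\
for a Harmonic Crystal Coupled to a Scalar Field}
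\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Klein--Gordon field in $\R^d$ interacts linearly with an $n$-component
harmonic crystal on $\Z^d$. The initial state is random, $\Z^d$-invariant in law
and mixing, with finite mean energy per cell. A theorem of Dudnikova and Komech
states that the law of the solution tends to a Gaussian measure as $t\to\infty$.
We give a short self-contained proof, for all $d,n\ge1$ and in the same spaces.
It rests on one weighted energy inequality, the Riemann--Lebesgue lemma, and a
differential equation for a characteristic function. It needs no trace-class
estimates, stationary phase asymptotics or Bernstein blocks. Invariance of the
initial law is relaxed to invariance of its covariance together with uniform
integrability. An example shows that invariance of the covariance alone is not
enough.
\end{abstract}

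\section{Introduction}

This paper is about the long-time statistics of a scalar field interacting with
a harmonic crystal. Let $\mu_t$ be the law at time $t$ of the solution with a
random initial state. The result in question is the weak convergence
\begin{equation}\label{conv}
\mu_t\rightharpoondown\mu_\infty,\qquad t\to\infty,
\end{equation}
to a stationary Gaussian measure with an explicit covariance. It is due to
Dudnikova and Komech \cite[Theorem A]{DK}. Our purpose is to simplify its proof.

Ergodic properties of infinite harmonic systems were studied by Lanford and
Lebowitz \cite{LL}. Mixing hypotheses on the initial measure go back to the work
of Dobrushin and Suhov on the ideal gas \cite{DS}. Under such hypotheses,
\eqref{conv} was obtained for chains in \cite{BPT}, for the Klein--Gordon
equation in \cite{DKKS}, and for crystals of any dimension in \cite{DKS}.
Dudnikova later returned to the field--crystal system and considered a wave
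field, space-time statistical solutions and inhomogeneous data
\cite{D16,D20,D24}. For quantum lattices, the same interplay of spreading waves
and decaying correlations is known as Gaussification \cite{CE,G}.

We now describe the model and the plan of the proof; precise statements are in
Section~2. The field $\psi(x,t)\in\R$, $x\in\R^d$, and the displacements
$u(k,t)\in\R^n$, $k\in\Z^d$, satisfy
\[
\ddot\psi=(\Delta-m_0^2)\psi-Su,\qquad
\ddot u=(\lat-\nu_0^2)u-S^*\psi .
\]
Here $m_0,\nu_0>0$, $\lat u(k)=\sum_{|e|=1}(u(k+e)-u(k))$, and
\[
Su(x)=\sum_{k\in\Z^d}R(x-k)\cdot u(k),\qquad
S^*\psi(k)=\int R(x-k)\psi(x)\,dx
\]
for a given function $R:\R^d\to\R^n$. Put $Y=(Y^0,Y^1)$, with $Y^0=(\psi,u)$ and
$Y^1=(\pi,v)=(\dot\psi,\dot u)$. The Cauchy problem then reads
\begin{equation}\label{CP}
\dot Y=\cA Y,\quad Y(0)=Y_0;\qquad
\cA=\begin{pmatrix}0&1\\-\cH&0\end{pmatrix},\quad
\cH=\begin{pmatrix}-\Delta+m_0^2&S\\S^*&-\lat+\nu_0^2\end{pmatrix}.
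\end{equation}

From \cite{DKS,DK} we keep the Bloch decomposition and the division of the proof
into three steps.
\smallskip

\noindent{\bf I.} {\it Compactness of $\{\mu_t\}$.}
In \cite{DK} this comes from trace-class estimates for the covariance in the
Bloch representation, while the dynamics is controlled by separate estimates for
derivatives of the Bloch propagator. One inequality replaces both. If a weight
varies on the scale $L$, the weighted energy grows at most like $e^{C|t|/L}$.
The mean energy is the same in all cells, so the choice $L=1+|t|$ bounds it
uniformly in time.
\smallskip

\noindent{\bf II.} {\it Convergence of the covariance.}
As in \cite{DKS,DK}, this is an application of the Riemann--Lebesgue lemma. We
apply it to the unitary group $e^{i\sqrt{\cH}\,t}$ in $L^2$. The amplitudes then
only have to be integrable, and no smooth Bloch functions or partitions of unity
are needed.
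\smallskip

\noindent{\bf III.} {\it Convergence of the characteristic functionals.}
The proof in \cite{DK} removes a critical part of the spectrum, obtains the decay
rate $t^{-d/2}$ and a light cone by stationary phase, and cuts the cone into
rooms and corridors. For the remaining central limit argument it refers to
earlier papers. We use only that the dual solution is bounded in $L^2$ and that
its largest norm on a single cell tends to zero, at no particular rate. The
Gaussian limit then follows from a direct estimate,
Proposition~\ref{clt}, which is proved in full.
\smallskip

The individual devices are classical. Commuting an equation with a slowly
varying weight is a standard energy method, and the dispersion is proved by
Weyl--van der Corput differencing. The differential equation for the
characteristic function is the method of Stein \cite{St} and Tikhomirov \cite{T},
used for random fields by Bolthausen \cite{Bo}. Removing the sites one at a time
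is in the spirit of the Lindeberg-type argument of Dedecker \cite{De}. Central
limit theorems for nonstationary mixing arrays under Lindeberg's condition are
known \cite{P,BT}, and we do not claim the central limit theorem itself as new.
Analyticity of Bloch bands outside a null set goes back to Wilcox \cite{W}. Our
contribution is the way these devices reduce \eqref{conv} to a few short steps.

One hypothesis needs a comment. The introduction of \cite{DK} takes $\mu_0$ to be
invariant under $\Z^d$, but the formal conditions {\bf S0}--{\bf S3} there record
this invariance only for the correlation functions. These four conditions alone
do not imply the theorem; Appendix~C gives a counterexample. We therefore list a
uniform integrability condition {\bf S4}. It holds automatically for invariant
$\mu_0$, so our statement includes the invariant setting of \cite{DK} with no
further assumption.

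Section 2 contains the statements. Section 3 treats the initial correlations,
and steps I, II, III occupy Sections 4, 5, 6. The weighted energy inequality is
proved in Appendix~A, and the analyticity of the bands in Appendix~B.

\section{Main results}

\subsection{Notation}

The components $Y^0,Y^1$ are functions on the disjoint union
$\PP=\R^d\sqcup\Z^d$, which carries the Lebesgue and counting measures. Write
\[
L^2(\PP)=L^2(\R^d)\oplus[\ell^2(\Z^d)]^n,\qquad \LL=[L^2(\PP)]^2,\qquad
H_1=L^2([0,1)^d)\oplus\C^n .
\]
These spaces are complex, and their inner products $(\cdot,\cdot)$ are antilinear
in the first argument. For $f=(\psi,u)$, the part of $f$ in the cell $k\in\Z^d$ is
\[
f[k]=(\psi(k+\cdot),u(k))\in H_1 ,
\]
so that $\|f\|^2=\sum_k\|f[k]\|^2$. This notation, and the operators introduced
below, apply to pairs componentwise. Put $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{definition}
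$\cE^{s,\alpha}$ is the real Hilbert space of $Y=(\psi,u,\pi,v)$ with finite norm
\[
\|Y\|_{s,\alpha}^2=\|\langle x\rangle^\alpha(1-\Delta)^{(1+s)/2}\psi\|_{L^2}^2
+\|\langle x\rangle^\alpha(1-\Delta)^{s/2}\pi\|_{L^2}^2
+\sum_k\langle k\rangle^{2\alpha}\big(|u(k)|^2+|v(k)|^2\big).
\]
The phase space is $\cE=\cE^{0,\alpha}$, with a fixed $\alpha<-d/2$.
\end{definition}

We use the standard properties of weighted Sobolev spaces. In particular, the
embedding $\cE^{0,\gamma}\subset\cE^{s,\beta}$ is compact for $s<0$,
$\beta<\gamma$, and
\begin{equation}\label{norm}
\|Y\|_{0,\gamma}^2\asymp\sum_k\langle k\rangle^{2\gamma}e_k(Y),
\end{equation}
where
\[
e_k(Y)=\int_{k+[0,1)^d}\big(|\psi|^2+|\nabla\psi|^2+|\pi|^2\big)dx
+|u(k)|^2+|v(k)|^2 .
\]

The Zak transform is
\[
\ti f(\theta)=e^{iy\theta}\sum_ke^{ik\theta}f[k],\qquad \theta\in K^d=(0,2\pi)^d .
\]
The factor $e^{iy\theta}$, $y\in[0,1)^d$, multiplies the field component only.
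This transform is unitary from $L^2(\PP)$ onto $L^2(K^d,(2\pi)^{-d}d\theta;H_1)$.
It turns $\cH$ into the family
\begin{equation}\label{fibre}
\ti\cH(\theta)=\begin{pmatrix}(i\nabla_y+\theta)^2+m_0^2&\ti S(\theta)\\
\ti S^*(\theta)&\omega_*^2(\theta)\end{pmatrix},\qquad
\omega_*^2(\theta)=\nu_0^2+2\sum_{j=1}^d(1-\cos\theta_j),
\end{equation}
with domain $H^2(\R^d/\Z^d)\oplus\C^n$. Here
$\ti S(\theta)u=\ti R(\theta,\cdot)\cdot u$ and
$\ti S^*(\theta)\psi=\int_{[0,1)^d}\ti R(-\theta,y)\psi(y)\,dy$, with
$\ti R(\theta,y)=\sum_ke^{i(k+y)\theta}R(k+y)$. The conditions on the coupling are
as follows.
\medskip

\noindent{\bf R1.} $R$ is smooth, and $|R(x)|\le Ce^{-\varepsilon_0|x|}$ for some
$\varepsilon_0>0$.

\noindent{\bf R2.} $\ti\cH(\theta)\ge\kappa^2$ for some $\kappa>0$ and all
$\theta\in K^d$.
\medskip

By {\bf R1}, $S$ is bounded, so $\cH$ is self-adjoint on
$H^2(\R^d)\oplus[\ell^2]^n$. By {\bf R2}, $\Omega=\sqrt{\cH}\ge\kappa$. Hence the
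energy norm
\[
\|Y\|_*^2=\|\Omega Y^0\|^2+\|Y^1\|^2
\]
is equivalent to the norm of $\cE^{0,0}$. In $\cE^{0,0}$ the operator $\cA$
generates the $\|\cdot\|_*$-isometric group
\begin{equation}\label{W}
W(t)=\begin{pmatrix}\cos\Omega t&\Omega^{-1}\sin\Omega t\\
-\Omega\sin\Omega t&\cos\Omega t\end{pmatrix}.
\end{equation}
The next proposition is proved in Appendix~A.

\begin{pro}\label{dyn}
Assume {\bf R1} and {\bf R2}.

(i) The group $W(t)$ extends to a strongly continuous group in $\cE$, with
generator $\cA$, which commutes with translations by $\Z^d$.

(ii) Let $w_L(p)=\langle p/L\rangle^\alpha$, $p\in\PP$. There is a constant $C$
such that
\begin{equation}\label{weighted}
\|w_LW(t)Y\|_*\le e^{C|t|/L}\|w_LY\|_*,\qquad Y\in\cE,\quad t\in\R,\quad L\ge1 .
\end{equation}
\end{pro}

Each $\ti\cH(\theta)$ is self-adjoint with compact resolvent. Let
$\omega_1(\theta)\le\omega_2(\theta)\le\dots$ be the eigenvalues of
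$\Omega(\theta)=\ti\cH(\theta)^{1/2}$, repeated by multiplicity, and put
$\omega_0=0$. Let $P_l(\theta)$ be the spectral projection of $\Omega(\theta)$ for
the interval $(\omega_{l-1}(\theta),\omega_l(\theta)]$. Thus a multiple eigenvalue
is counted once, with its whole eigenspace, and $P_l(\theta)=0$ if
$\omega_{l-1}(\theta)=\omega_l(\theta)$. The measurable families $P_l(\theta)$
define mutually orthogonal projections $P_l$ in $L^2(\PP)$, and $\sum_lP_l=1$.

Let $U_l\subset K^d$ be the open set of points near which $\omega_l$ is
real-analytic. The following lemma is proved in Appendix~B.

\begin{lemma}\label{bands}
Under {\bf R1} and {\bf R2}, each $U_l$ has full measure in $K^d$.
\end{lemma}

We impose the two conditions of \cite{DK} on the bands, phrased without reference
to an exceptional set.
\medskip

\noindent{\bf E1.} For each $l$, the function
$D_l=\det(\partial_i\partial_j\omega_l)$ does not vanish identically on any ball
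in $U_l$.

\noindent{\bf E2.} For $l\ne l'$, neither $\omega_l+\omega_{l'}$ nor
$\omega_l-\omega_{l'}$ equals a nonzero constant on any ball in $U_l\cap U_{l'}$.

\subsection{Random solution. Convergence to equilibrium}

Let $Y_0$ be a random element of $\cE$ with law $\mu_0$, and let $E$ denote the
expectation. The measure $\mu_t$ is the law of $Y(t)=W(t)Y_0$. The symbol
$\langle\cdot,\cdot\rangle$ stands for the bilinear $L^2$ pairing.

Let $\cD$ be the space of real $Z=(Z^0,Z^1)$ whose field components are in
$C_0^\infty(\R^d)$ and whose lattice components have finite support. For
$Z\in\cD$ put
\[
\hat\mu(Z)=\int e^{i\langle Y,Z\rangle}\mu(dY),\qquad
\cQ_t(Z,Z)=E\langle Y(t),Z\rangle^2 .
\]
The functionals $\langle\cdot,Z\rangle$ separate the points of every
$\cE^{s,\beta}$. They are therefore dense in its dual space and generate its
Borel $\sigma$-algebra, and $\hat\mu$ determines $\mu$. Weak convergence in
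$\cE^{s,\beta}$ means convergence of the integrals of all bounded continuous
functions on that space.

\subsection{Mixing condition}

For an open set $O\subset\PP$, let $\sigma(O)$ be generated by the functionals
$\langle\cdot,Z\rangle$ with $Z\in\cD$ supported in $O$. The Ibragimov--Linnik
coefficient is
\[
\varphi(r)=\sup|\mu_0(A\mid B)-\mu_0(A)|,\qquad r>0 .
\]
The supremum is over open sets $O_1,O_2$ at distance at least $r$, and over
$A\in\sigma(O_1)$, $B\in\sigma(O_2)$ with $\mu_0(B)>0$.

\subsection{Main theorem}

Write $X_k=Y_0[k]\in H_1\oplus H_1$. The conditions on $\mu_0$ are the following.
\medskip

\noindent{\bf S0.} $EY_0=0$.

\noindent{\bf S1.} $\cQ_0(Z,Z)$ is unchanged when $Z\in\cD$ is translated by a
vector of $\Z^d$.

\noindent{\bf S2.} $\bar e:=\sup_kE\,e_k(Y_0)<\infty$.

\noindent{\bf S3.} $\int_0^\infty r^{d-1}\varphi^{1/2}(r)\,dr<\infty$.

\noindent{\bf S4.} The variables $\|X_k\|^2$, $k\in\Z^d$, are uniformly
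integrable.
\medskip

Condition {\bf S2} follows from the bounds on the mean energy densities assumed in
\cite{DK}. If $\mu_0$ is $\Z^d$-invariant, the $X_k$ are identically distributed,
and {\bf S4} follows from {\bf S2}.

By {\bf S1}, the operator $f\mapsto E[X_k\,(X_{k'},f)]$ in $H_1\oplus H_1$ depends
only on $k-k'$. Call it $q_0(k-k')$, and set
\begin{equation}\label{q0}
\ti q_0(\theta)=\big(\ti q_0^{\,ij}(\theta)\big)_{i,j=0,1}
=e^{iy\theta}\Big(\sum_ke^{ik\theta}q_0(k)\Big)e^{-iy\theta}.
\end{equation}
The limit covariance is
$\cQ_\infty(Z,Z)=(2\pi)^{-d}\int_{K^d}(\ti Z,\ti q_\infty\ti Z)\,d\theta$, where
\begin{equation}\label{qinf}
\ti q_\infty=\frac12\sum_{l\ge1}P_l
\begin{pmatrix}
\ti q_0^{\,00}+\ti\cH^{-1}\ti q_0^{\,11}&\ti q_0^{\,01}-\ti q_0^{\,10}\\
\ti q_0^{\,10}-\ti q_0^{\,01}&\ti\cH\,\ti q_0^{\,00}+\ti q_0^{\,11}
\end{pmatrix}P_l .
\end{equation}
Here $P_l\ti\cH^{\pm1}=\omega_l^{\pm2}P_l$, and the series is summed as a
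quadratic form on $\ti Z$. The convergence of \eqref{q0} and \eqref{qinf} is shown
in Sections 3 and 5.

\begin{thmA}
Let $d,n\ge1$, and assume {\bf R1}, {\bf R2}, {\bf E1}, {\bf E2} and
{\bf S0}--{\bf S3}. Suppose that $\mu_0$ is $\Z^d$-invariant or, more generally,
that {\bf S4} holds. Then:

(i) as $t\to\infty$, $\mu_t$ converges weakly to a measure $\mu_\infty$ in
$\cE^{s,\beta}$, for all $s<0$ and $\beta<-d/2$;

(ii) $\mu_\infty$ is a Gaussian measure on $\cE$, invariant under translations by
$\Z^d$;

(iii) $\hat\mu_\infty(Z)=\exp\{-\frac12\cQ_\infty(Z,Z)\}$ for $Z\in\cD$;

(iv) $\mu_\infty$ is invariant under $W(t)$ for all $t\in\R$.
\end{thmA}

The theorem is deduced in Section~6.3 from three propositions, which correspond
to steps I--III. Only the last one uses {\bf S4}.

\begin{pro}\label{pI}
For every $\gamma<-d/2$,
\begin{equation}\label{bound}
\sup_{t\in\R}E\|Y(t)\|_{0,\gamma}^2<\infty .
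\end{equation}
The family $\{\mu_t\}$ is relatively weakly compact in $\cE^{s,\beta}$ for $s<0$,
$\beta<-d/2$.
\end{pro}

\begin{pro}\label{pII}
$\cQ_t(Z,Z)\to\cQ_\infty(Z,Z)$ as $t\to\infty$, for every $Z\in\cD$.
\end{pro}

\begin{pro}\label{pIII}
$\hat\mu_t(Z)-\exp\{-\frac12\cQ_t(Z,Z)\}\to0$ as $t\to\infty$, for every
$Z\in\cD$.
\end{pro}

\section{Correlation matrices}

We use two classical inequalities (\cite[Section 17.2]{IL},
\cite[Section 20]{B}). Let real variables $\xi,\eta$ be measurable with respect to
$\sigma(O_2),\sigma(O_1)$, where $O_1,O_2$ are at distance at least $r$. Then
\[
|\Cov(\xi,\eta)|\le2\varphi^{1/2}(r)\|\xi\|_2\|\eta\|_2,\qquad
|\Cov(\xi,\eta)|\le2\varphi(r)\|\xi\|_1\|\eta\|_\infty ,
\]
where $\Cov(\xi,\eta)=E\xi\eta-E\xi\,E\eta$.

The variable $X_k$ is measurable with respect to $\sigma(\{p:|p-k|<2d\})$. Put
$\rho(r)=4\varphi^{1/2}(r-4d)$, with $\varphi=1$ on $(-\infty,0]$. This function
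is nonincreasing, and {\bf S3} gives
\begin{equation}\label{sum}
\sum_{k\in\Z^d}\rho(|k|)<\infty .
\end{equation}
Suppose that a real variable $\xi$ and a complex variable $\eta$ are functions of
two families of the $X_k$ whose index sets are at distance at least $r$. Then
\begin{equation}\label{cov}
|\Cov(\xi,\eta)|\le\rho(r)\min\big\{\|\xi\|_2\|\eta\|_2,\
\|\xi\|_1\|\eta\|_\infty\big\}.
\end{equation}

\begin{lemma}\label{lQ}
For $F\in\LL$, the series $\langle Y_0,F\rangle:=\sum_k(X_k,F[k])$ converges in
$L^2(\mu_0)$. There is a bounded operator $Q$ in $\LL$ such that
\begin{equation}\label{Q}
E\,\overline{\langle Y_0,F\rangle}\langle Y_0,G\rangle=(F,QG)
=(2\pi)^{-d}\int_{K^d}(\ti F,\ti q_0\ti G)\,d\theta,\qquad F,G\in\LL .
\end{equation}
\end{lemma}

\begin{proof}
By {\bf S0}, {\bf S2} and \eqref{cov}, $\|q_0(k)\|\le C\rho(|k|)$. By \eqref{sum},
the series \eqref{q0} converges uniformly in norm, and the convolution
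$(QG)[k]=\sum_{k'}q_0(k-k')G[k']$ is bounded. The Zak transform of $QG$ is
$\ti q_0\ti G$. If $F$ and $G$ occupy finitely many cells, the first equality in
\eqref{Q} is the definition of $q_0$. The general case follows by continuity.
\end{proof}

\begin{lemma}\label{ldual}
For $Z\in\cD$, put $\Gamma Z=(-\Omega Z^1,\Omega^{-1}Z^0)$ and
$Z_\pm=\frac12(Z\mp i\Gamma Z)\in\LL$. Then, almost surely,
\begin{equation}\label{dual}
\langle Y(t),Z\rangle=\langle Y_0,Z(t)\rangle,\qquad
Z(t):=e^{i\Omega t}Z_++e^{-i\Omega t}Z_- ,
\end{equation}
and the function $Z(t)$ is real.
\end{lemma}

\begin{proof}
We have $Z(t)=\cos\Omega t\,Z+\sin\Omega t\,\Gamma Z$, which is real. By
\eqref{W}, $\langle W(t)Y,Z\rangle=\langle Y,Z(t)\rangle$ for $Y\in\cE^{0,0}$.
Let $\chi_N(p)=\chi(p/N)$, where $\chi\in C_0^\infty(\R^d)$ equals $1$ near the
origin. Then
\[
\langle W(t)(\chi_NY_0),Z\rangle=\langle Y_0,\chi_NZ(t)\rangle .
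\]
As $N\to\infty$, the left side converges pointwise to $\langle Y(t),Z\rangle$,
because $\chi_NY_0\to Y_0$ in $\cE$. By Lemma~\ref{lQ}, the right side converges
to $\langle Y_0,Z(t)\rangle$ in $L^2(\mu_0)$.
\end{proof}

\section{Compactness of the measures $\mu_t$}

\begin{proof}[Proof of Proposition \ref{pI}]
{\it Step (i).} We show that $e(t):=E\,e_k(Y(t))$ does not depend on $k$. By
{\bf S2} and \eqref{norm}, $E\|Y_0\|_{0,\alpha}^2<\infty$. So the form
$\ell\mapsto E\,\ell(Y_0)^2$ is continuous on the dual space $\cE'$. By {\bf S1}
and the density of $\cD$, it is invariant under lattice translations. Since $W(t)$
is bounded and commutes with these translations, the form
$\ell\mapsto E\,\ell(Y(t))^2$ is invariant too. By Parseval's identity, $e_0(Y)$
is a sum of squares of functionals from $\cE'$, and $e_k(Y)$ is the sum of the
squares of their translates. This proves the claim.

{\it Step (ii).} For $L\ge1$ we have $|\nabla w_L|\le|\alpha|w_L$. Hence $w_L$
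varies by a bounded factor on each cell, and
\[
\|w_LY\|_*^2\asymp\sum_kw_L(k)^2e_k(Y)
\]
with constants independent of $L$. Square \eqref{weighted} and take expectations:
\[
e(t)\sum_kw_L(k)^2\le C_1e^{2C|t|/L}\,e(0)\sum_kw_L(k)^2 .
\]
The sum is finite, since $\alpha<-d/2$. Cancel it and choose $L=1+|t|$. This gives
$\sup_te(t)<\infty$, and \eqref{bound} follows from \eqref{norm}.

{\it Step (iii).} Choose $\gamma\in(\beta,-d/2)$. Closed balls of $\cE^{0,\gamma}$
are compact in $\cE^{s,\beta}$. By \eqref{bound} and Chebyshev's inequality, the
family $\{\mu_t\}$ is tight in $\cE^{s,\beta}$, and Prokhorov's theorem applies.
\end{proof}

\section{Convergence of the covariance}

We need the Riemann--Lebesgue lemma in the following form.

\begin{lemma}\label{RL}
Let $\phi$ be a smooth real function on an open set $U\subset\R^d$, and let
$a\in L^1(U)$ vanish almost everywhere on $\{\nabla\phi=0\}$. Then
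$\int_Ue^{it\phi}a\,d\theta\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Approximate $a$ in $L^1$ by smooth functions with compact support in the open set
$\{\nabla\phi\ne0\}$. For these functions, one integration by parts gives
$O(1/|t|)$.
\end{proof}

Recall that a real-analytic function on a connected open set either vanishes
identically or vanishes only on a null set. In particular, a nonconstant analytic
phase has nonzero gradient almost everywhere.

\begin{lemma}\label{osc}
For $F,G\in\LL$, as $|t|\to\infty$,
\[
(e^{i\Omega t}F,Qe^{i\Omega t}G)\to\sum_l(P_lF,QP_lG),\qquad
(e^{-i\Omega t}F,Qe^{i\Omega t}G)\to0 .
\]
\end{lemma}

\begin{proof}
The series converges absolutely, and all three forms are bounded by
$\|Q\|\,\|F\|\,\|G\|$. So we may assume that $F=P_lF$ and $G=P_{l'}G$. By
\eqref{Q} and Lemma~\ref{bands}, the two left sides equal
\[
\int_{U_l\cap U_{l'}}e^{it(\omega_{l'}-\omega_l)}a\,d\theta
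\qquad\mbox{and}\qquad
\int_{U_l\cap U_{l'}}e^{it(\omega_{l'}+\omega_l)}a\,d\theta ,
\]
where $a=(2\pi)^{-d}(\ti F,\ti q_0\ti G)\in L^1$.

The positive function $\omega_{l'}+\omega_l$ is nonconstant on every component of
$U_l\cap U_{l'}$. This follows from {\bf E2} if $l\ne l'$, and from {\bf E1} if
$l=l'$. Hence the second integral tends to zero by Lemma~\ref{RL}.

If $l=l'$, the first integral equals $(F,QG)$ for all $t$, as required. Let
$l\ne l'$. By {\bf E2}, on each component $\omega_{l'}-\omega_l$ is either
nonconstant or identically zero. In the latter case one of $P_l(\theta)$,
$P_{l'}(\theta)$ is zero, so $a=0$ on that component. Lemma~\ref{RL} shows that
the first integral tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pII}]
By \eqref{Q} and \eqref{dual}, $\cQ_t(Z,Z)=(Z(t),QZ(t))$. Lemma~\ref{osc}, used
with $t$ and with $-t$, gives the limit
\[
\sum_\pm\sum_l(P_lZ_\pm,QP_lZ_\pm)
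=\frac12\sum_l\big[(P_lZ,QP_lZ)+(P_l\Gamma Z,QP_l\Gamma Z)\big].
\]
On the range of $P_l(\theta)$, the operator $\Gamma$ acts as a numerical matrix
$\Gamma_l$, and
\[
\Gamma_l=\begin{pmatrix}0&-\omega_l\\\omega_l^{-1}&0\end{pmatrix},\qquad
\Gamma_l^T\,\ti q_0\,\Gamma_l=
\begin{pmatrix}\omega_l^{-2}\ti q_0^{\,11}&-\ti q_0^{\,10}\\
-\ti q_0^{\,01}&\omega_l^2\,\ti q_0^{\,00}\end{pmatrix}.
\]
Thus the limit is the form defined by \eqref{qinf}.
\end{proof}

\section{Convergence of the characteristic functionals}

\subsection{Dispersion}

\begin{lemma}\label{disp}
For every $F\in\LL$, $\ \sup_k\|(e^{i\Omega t}F)[k]\|\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
The supremum is at most $\|F\|$, so it suffices to treat a set of $F$ with dense
linear span. By Lemma~\ref{bands} and {\bf E1}, $D_l\ne0$ almost everywhere. By
the inverse function theorem, $K^d$ is then covered, up to a null set, by
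countably many balls $B\subset U_l$ on which $\nabla\omega_l$ is injective. So we
may assume that $F=P_lF$ and that $\ti F$ vanishes outside one such ball.

Put $g(\theta)=(2\pi)^{-d}e^{-iy\theta}\ti F(\theta)$. Then
\[
(e^{i\Omega t}F)[k]=\int_Be^{-ik\theta+it\omega_l(\theta)}g(\theta)\,d\theta .
\]
Write the squared norm as a double integral over the points $\theta$ and
$\theta+h$. The index $k$ enters only through the factor $e^{-ikh}$, so
\[
\sup_k\|(e^{i\Omega t}F)[k]\|^2\le\int_{\R^d}\bigg|\int_{B\cap(B-h)}
e^{it(\omega_l(\theta+h)-\omega_l(\theta))}
\big(g(\theta),g(\theta+h)\big)\,d\theta\bigg|\,dh .
\]
For $h\ne0$ the phase has no critical points, since $\nabla\omega_l$ is injective
on $B$. Hence the inner integral tends to zero by Lemma~\ref{RL}. It is bounded by
$\int\|g(\theta)\|\,\|g(\theta+h)\|\,d\theta$, which is integrable in $h$.
Dominated convergence completes the proof.
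\end{proof}

\subsection{A central limit estimate}

Put $\Phi(x)=x^2\min(2,|x|)$.

\begin{pro}\label{clt}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following
property. Let $F\in\LL$ be real, $\xi_k=(X_k,F[k])$ and $\Xi=\sum_k\xi_k$. Then
\begin{equation}\label{cltest}
\big|Ee^{i\Xi}-e^{-E\Xi^2/2}\big|
\le\varepsilon\sum_kE\xi_k^2+C_\varepsilon\sum_kE\,\Phi(\xi_k).
\end{equation}
\end{pro}

\begin{proof}
By Lemma~\ref{lQ}, we may assume that only finitely many $\xi_k$ are nonzero. Put
$b_k=\|\xi_k\|_2$, $\sigma^2=E\Xi^2$ and $f(\lambda)=Ee^{i\lambda\Xi}$,
$0\le\lambda\le1$. Since
\[
f(1)-e^{-\sigma^2/2}=\int_0^1e^{-(1-\lambda^2)\sigma^2/2}
\big(f'(\lambda)+\lambda\sigma^2f(\lambda)\big)\,d\lambda ,
\]
it is enough to bound $|f'+\lambda\sigma^2f|$ by the right side of \eqref{cltest}.

{\it Step (i): telescoping.} List the points of $\Z^d$ as $z_0=0,z_1,z_2,\dots$ in
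order of nondecreasing length, and set
\[
\Xi_{k,j}=\sum_{m\ge j}\xi_{k+z_m}.
\]
Then $\Xi_{k,0}=\Xi$, and $\Xi_{k,j}=0$ for large $j$. Moreover, $\Xi_{k,j}$
involves only cells at distance at least $|z_j|$ from $k$. We have
$f'=i\sum_kE\xi_ke^{i\lambda\Xi}$, $E\xi_k=0$ and
$\sigma^2=\sum_{k,j}E\xi_k\xi_{k+z_j}$. Therefore
$f'+\lambda\sigma^2f=i\sum_{k,j}T_{k,j}$, where
\[
T_{k,j}=E\big[\xi_k\big(e^{i\lambda\Xi_{k,j}}-e^{i\lambda\Xi_{k,j+1}}\big)\big]
-i\lambda f(\lambda)\,E\xi_k\xi_{k+z_j}.
\]

{\it Step (ii): distant pairs.} The difference of the exponentials is at most
$|\xi_{k+z_j}|$ in modulus, and it involves only cells at distance at least
$|z_j|$ from $k$. Applying \eqref{cov} to both terms, we get
\begin{equation}\label{far}
|T_{k,j}|\le2\rho(|z_j|)\,b_kb_{k+z_j}.
\end{equation}

{\it Step (iii): close pairs.} Let $j<J<N$, and put
\[
\eta=\xi_k\xi_{k+z_j},\qquad M_k=\sum_{m<N}|\xi_{k+z_m}|,\qquad
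V=e^{i\lambda\Xi_{k,N}} .
\]
Then $T_{k,j}=i\lambda\big(E\eta U-E\eta\,Ee^{i\lambda\Xi}\big)$, where
\[
U=\int_0^1\exp\big\{i\lambda(\Xi_{k,j+1}+s\,\xi_{k+z_j})\big\}\,ds .
\]
Both $U$ and $e^{i\lambda\Xi}$ differ from $V$ by at most $\min(2,M_k)$, and
$|\eta|\le M_k^2$. Hence
\[
|T_{k,j}|\le|\Cov(\eta,V)|+E\,\Phi(M_k)+EM_k^2\cdot E\min(2,M_k).
\]
The last product is at most $E\,\Phi(M_k)$, because two nondecreasing functions of
one variable have nonnegative covariance. The cells involved in $\eta$ and in $V$
are at distance at least $|z_N|-|z_J|$, and $\|\eta\|_1\le b_kb_{k+z_j}$. So
\eqref{cov} gives
\begin{equation}\label{near}
|T_{k,j}|\le\rho(|z_N|-|z_J|)\,b_kb_{k+z_j}+2E\,\Phi(M_k).
\end{equation}

{\it Step (iv): summation.} We have $\sum_kb_kb_{k+z_j}\le\sum_kb_k^2$. Also
$\Phi(Nx)\le N^3\Phi(x)$, and so
$\Phi(M_k)\le N^3\sum_{m<N}\Phi(\xi_{k+z_m})$. Use \eqref{far} for $j\ge J$ and
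\eqref{near} for $j<J$:
\[
\sum_{k,j}|T_{k,j}|\le
\Big(2\sum_{j\ge J}\rho(|z_j|)+J\rho(|z_N|-|z_J|)\Big)\sum_kb_k^2
+2JN^4\sum_kE\,\Phi(\xi_k).
\]
By \eqref{sum}, we can choose first $J$ and then $N$ so that the bracket is at
most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pIII}]
Apply \eqref{cltest} to $F=Z(t)$. By \eqref{dual}, its left side is
$|\hat\mu_t(Z)-e^{-\cQ_t(Z,Z)/2}|$. Put $a_k=\|Z(t)[k]\|$, so that
$|\xi_k|\le a_k\|X_k\|$. By unitarity and Lemma~\ref{disp},
\[
\sum_ka_k^2\le A:=(\|Z_+\|+\|Z_-\|)^2,\qquad \delta_t:=\sup_ka_k\to0 .
\]
Hence $\sum_kE\xi_k^2\le A\bar e$. By {\bf S4},
\[
\sum_kE\,\Phi(\xi_k)\le A\sup_kE\big[\|X_k\|^2\min(2,\delta_t\|X_k\|)\big]\to0 .
\]
Let $t\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem A}

Fix $s<0$ and $\beta<-d/2$. By Proposition~\ref{pI}, every sequence $\mu_{t_j}$
with $t_j\to\infty$ has a subsequence that converges weakly in $\cE^{s,\beta}$. By
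Propositions~\ref{pII} and~\ref{pIII}, each such limit has the characteristic
functional $\exp\{-\frac12\cQ_\infty(Z,Z)\}$. The limit is therefore unique, which
proves (i) and (iii).

Take $\gamma\in(\max(\alpha,\beta),-d/2)$. The norm $\|\cdot\|_{0,\gamma}$,
extended by $+\infty$, is lower semicontinuous on $\cE^{s,\beta}$, because its
closed balls are compact there. So \eqref{bound} passes to the limit:
\begin{equation}\label{boundinf}
\sup_{0\le t\le\infty}\int\|Y\|_{0,\gamma}^2\,\mu_t(dY)<\infty .
\end{equation}
In particular, $\mu_\infty$ is carried by $\cE$. By (iii), it is Gaussian and does
not depend on $s,\beta$. The forms $\cQ_t$ are invariant under lattice
translations (Section 4, Step (i)). Hence so are $\cQ_\infty$ and $\mu_\infty$.
This proves (ii).

By \eqref{boundinf}, the functions $\ell\mapsto\int e^{i\ell(Y)}\mu_t(dY)$,
$0\le t\le\infty$, are uniformly Lipschitz on $\cE'$. Their convergence as
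$t\to\infty$ therefore extends from $\cD$ to all of $\cE'$. Taking
$\ell(Y)=\langle W(\tau)Y,Z\rangle$, we obtain
\[
\int e^{i\langle W(\tau)Y,Z\rangle}\mu_\infty(dY)
=\lim_{t\to\infty}\hat\mu_{t+\tau}(Z)=\hat\mu_\infty(Z),\qquad Z\in\cD .
\]
This proves (iv).\hfill$\square$

\begin{remark}
The same proof covers Rosenblatt mixing. Define $a(r)$ like $\varphi(r)$, with
$|\mu_0(A\cap B)-\mu_0(A)\mu_0(B)|$ under the supremum. In place of {\bf S3} and
{\bf S4}, assume that for some $q>2$
\[
\sup_kE\|X_k\|^q<\infty,\qquad\int_0^\infty r^{d-1}a^{1-2/q}(r)\,dr<\infty .
\]
Davydov's inequality \cite{Da} bounds $|\Cov(\xi,\eta)|$ by
$Ca^{1-2/q}(r)\min\{\|\xi\|_q\|\eta\|_q,\|\xi\|_{q/2}\|\eta\|_\infty\}$. Use this
in place of \eqref{cov}, and take $b_k=\|\xi_k\|_q$. The first sum in
\eqref{cltest} becomes $\sum_kb_k^2\le C\|F\|^2$, and nothing else changes.
\end{remark}

\section{Appendix A: Dynamics in weighted spaces}

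\begin{proof}[Proof of Proposition \ref{dyn}]
Write $w=w_L$, $L\ge1$. Multiplication by $w$ is an isomorphism of
$\cE^{j,\alpha}$ onto $\cE^{j,0}$ for $j=0,1$. On $\cE^{1,0}$, the domain of $\cA$
in $\cE^{0,0}$, we have
\[
w\cA w^{-1}=\cA+\mathcal B,\qquad
\mathcal BY=\big(0,(\cH-w\cH w^{-1})Y^0\big).
\]
We claim that $\|\mathcal BY\|_*\le CL^{-1}\|Y\|_*$.

The mass terms commute with $w$. For the Laplacian,
\[
w\Delta w^{-1}-\Delta=2w\nabla(w^{-1})\cdot\nabla+w\Delta(w^{-1}),
\]
and both coefficients are bounded by $C/L$. The remaining terms $S$, $S^*$, $\lat$
have kernels on $\PP\times\PP$ bounded by $Ce^{-\varepsilon_0|p-p'|}$. Conjugation
by $w$ multiplies these kernels by $w(p)/w(p')$. Now $|\nabla w|\le|\alpha|w/L$,
and Peetre's inequality gives $w(p'+z)\le C\langle z\rangle^{|\alpha|}w(p')$.
Integrating $\nabla w$ along the segment from $p'$ to $p$, we find
\[
\Big|\frac{w(p)}{w(p')}-1\Big|\le\frac CL\langle p-p'\rangle^{|\alpha|+1}.
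\]
By the Schur test, these terms contribute an operator of norm at most $C/L$ in
$L^2(\PP)$. The claim follows.

A bounded perturbation $\cA+\mathcal B$ of the generator of an isometric group
generates a strongly continuous group of norm at most $e^{\|\mathcal B\||t|}$
\cite[Theorem III.1.3]{EN}. Hence $w^{-1}e^{t(\cA+\mathcal B)}w$ is a strongly
continuous group in $\cE$, and it satisfies \eqref{weighted}. Its generator is
$\cA$ with domain $\cE^{1,\alpha}$, so the group does not depend on $L$. It gives
the unique solution of \eqref{CP} for data in that domain. By uniqueness and
density, it extends \eqref{W} and commutes with lattice translations.
\end{proof}

\section{Appendix B: Crossing points}

\begin{proof}[Proof of Lemma \ref{bands}]
By {\bf R1} and \eqref{fibre}, $\ti\cH(\theta)$ is holomorphic for
$|\operatorname{Im}\theta|<\varepsilon_0$, as a bounded operator from its fixed
domain to $H_1$. For real $\theta$, its eigenvalues $\lambda_j=\omega_j^2$ are
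continuous by the min-max principle.

Fix $l$ and $\Theta\in K^d$. Choose $M\ge l$ with
$\lambda_M(\Theta)<\lambda_{M+1}(\Theta)$. For $\theta$ in a small ball $B$ around
$\Theta$, a fixed circle separates $\lambda_1,\dots,\lambda_M$ from the rest of
the spectrum. Integration over this circle gives
\begin{equation}\label{riesz}
\sum_{j\le M}\lambda_j(\theta)^m
=\tr\frac1{2\pi i}\oint z^m\big(z-\ti\cH(\theta)\big)^{-1}dz,\qquad m\ge1 .
\end{equation}
The integral is a holomorphic family of operators of rank at most $M$, so its
trace is analytic (cf.\ \cite[Section VII.1.3]{K}). Thus every symmetric
polynomial in $\lambda_1,\dots,\lambda_M$ is real-analytic in $B$. This applies to
\[
\Delta_r=\sum_{\substack{I\subset\{1,\dots,M\}\\|I|=r}}\
\prod_{\substack{i,j\in I\\i<j}}(\lambda_i-\lambda_j)^2,\qquad1\le r\le M .
\]
The function $\Delta_r$ is nonzero exactly where $\lambda_1,\dots,\lambda_M$ take
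at least $r$ distinct values.

Let $r$ be the largest index with $\Delta_r\not\equiv0$ in $B$. Then
$\Delta_r(\theta_0)\ne0$ for almost every $\theta_0\in B$. Near such a point, the
$r$ distinct values stay apart by continuity, and none of them can split, by the
maximality of $r$. So a small circle around $\lambda_l(\theta_0)$ encloses just
one eigenvalue $\lambda_l(\theta)$, of constant multiplicity. The trace in
\eqref{riesz}, taken over this circle with $m=1$, is a constant multiple of
$\lambda_l(\theta)$. Hence $\lambda_l$ and $\omega_l=\sqrt{\lambda_l}$ are analytic
near $\theta_0$. Countably many balls $B$ cover $K^d$, and the lemma follows.
\end{proof}

\section{Appendix C: Invariance of the covariance is not sufficient}

We show that Theorem A fails under {\bf S0}--{\bf S3} alone. Take $n=1$ and $R=0$.
Conditions {\bf R1} and {\bf R2} are clear. The bands are made of the functions
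$\omega_*(\theta)$ and $\omega^{(m)}(\theta)=(|\theta+2\pi m|^2+m_0^2)^{1/2}$,
$m\in\Z^d$. These are analytic on $\R^d$ and have nondegenerate minima, which
gives {\bf E1}. The sum or difference of two distinct such functions is unbounded
on $\R^d$, except for $\omega^{(m)}-\omega^{(m')}$, which vanishes at
$-\pi(m+m')$. This gives {\bf E2}.

Let $\psi_0=\pi_0=0$ and $v_0=0$. Let the variables $u_0(k)$ be independent, with
\[
\mu_0\big(u_0(k)=\pm\langle k\rangle^d\big)=\tfrac12\langle k\rangle^{-2d},\qquad
\mu_0\big(u_0(k)=0\big)=1-\langle k\rangle^{-2d}.
\]
Then $Eu_0(k)=0$, $Eu_0(k)u_0(k')=\delta_{kk'}$, and $\varphi(r)=0$ for $r>0$. So
{\bf S0}--{\bf S3} hold.

By the Borel--Cantelli lemma, $u_0$ has finite support almost surely. Hence
\eqref{dual} and Lemma~\ref{disp} give $\langle Y(t),Z\rangle\to0$ almost surely,
and $\hat\mu_t(Z)\to1$ for every $Z\in\cD$. But for $\langle Y,Z\rangle=u(0)$,
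\[
\cQ_\infty(Z,Z)=\lim_{t\to\infty}(2\pi)^{-d}\int_{K^d}
\cos^2\big(\omega_*(\theta)t\big)\,d\theta=\frac12 .
\]
Thus assertion (iii) fails for this measure.

\end{document}
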